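\documentclass[a4paper,twoside,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\ex}{\mathrm{e}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Eq}{\mathrm{E}_q}
\newcommand{\tq}{\theta_q}
\newcommand{\Pq}{\mathcal{P}_q}
\newcommand{\Pc}{P_q^{(c)}}
\newcommand{\Pd}{P_q^{(d)}}
\newcommand{\Lap}[1]{\mathcal{L}_{q,#1}}
\newcommand{\mean}[1]{\left\langle #1\right\rangle}
\newcommand{\qZ}{q^{\mathbb{Z}}}

\title[The differences of the $q$-Laplace Transforms]{The differences of the
$q$-Laplace Transforms: a proof with one residue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A power series whose coefficients grow like $q^{-\binom n2}$, $0<q<1$, can be
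resummed with any of three $q$-Laplace transforms. Meikle and Olde Daalhuis
showed that the resummations differ by the Stokes term times universal
$q$-periodic functions.

We give a short proof of their theorem. The discrete resummation is elliptic in
its free parameter and the two continuous resummations are means of it, so one
residue determines both differences. The proof also shows that the function in
the Stokes term only has to be analytic near the origin.
\end{abstract}

\maketitle

\section{Introduction and Summary}

Formal solutions $\sum_n a_nz^n$ of $q$-difference equations, $0<q<1$, often have
coefficients of size $q^{-\binom n2}$, which is too large for classical
Borel-Laplace resummation. One passes instead to the $q$-Borel transform
$B(t)=\sum_n a_nq^{\binom n2}t^n$, continues it analytically, and returns to the
$z$-plane with a $q$-Laplace transform. The kernels are built from
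\begin{equation}\label{kernels}
 \Eq(t)=\exp\left(\frac{\ln^2(t/\sqrt q)}{2\ln q}\right),\qquad
 \tq(t)=\sum_{n=-\infty}^\infty q^{\binom n2}t^n=(q,-t,-q/t;q)_\infty,
\end{equation}
the last equality being Jacobi's triple product. With $C_q=1/\sqrt{-2\pi\ln q}$, put
\begin{equation}
 \kappa_E(t)=C_q\Eq(t),\qquad \kappa_\theta(t)=\frac{-1}{\ln(q)\,\tq(t)}.
\end{equation}
The two continuous transforms \cite{Ramis,Zhang99,Zhang00} and the discrete
transform \cite{Zhang02} are
\begin{align}
 (\Lap{e}B)(z)&=\int_0^\infty B(t)\,\kappa_e(t/z)\,\frac{\dd t}{t},
   \qquad e=E,\theta,\label{Lcont}\\
 (\Lap{\lambda}B)(z)&=\sum_{n=-\infty}^\infty
   \frac{B(q^n\lambda)}{\tq(q^n\lambda/z)},\qquad \lambda\neq0.\label{Ldisc}
\end{align}
In the simplest type of Stokes phenomenon, the continuous transforms satisfy
\begin{equation}\label{connection}
 (\Lap{e}B)(z\ex^{2\pi\iu})-(\Lap{e}B)(z)=-2\pi\iu\,S(z)\,\kappa_e(z\ex^{\pi\iu}),
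 \qquad e=E,\theta.
\end{equation}

Meikle and Olde Daalhuis \cite[Theorem 3.1]{MOD1} proved, for entire $S$ of
restricted growth, that any two of the three resummations differ by
$S(z)/\tq(-z)$ times an explicit $q$-periodic function that is independent of $B$.
For $S=1$, they expand $1/\tq$ in partial fractions and rearrange the resulting
double bilateral series of integrals. One summation is done with the same
expansion, and the other by telescoping and a further theta function identity.
A moment argument, which needs the growth restriction, then gives general $S$.
The same double series is used in their sequel \cite[\S8]{MOD2} on second-order
$q$-difference equations, where $S$ need not be entire.

We avoid this computation by fixing $z$ and varying $\lambda$. The sum
\eqref{Ldisc} is unchanged by $\lambda\mapsto q\lambda$. For $B(t)=q/(q+t)$, which
is the case $S=1$, it visibly has just two simple poles per period, and its residue
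at $\lambda=-1$ comes from a single term. By Liouville's theorem, this residue
determines the sum up to an additive constant. The constant never has to be
evaluated: it is the mean over $\lambda$, and that mean is $\Lap{\theta}B$.
A weighted mean gives $\Lap{E}B$. The general case follows because all three
transforms respect multiplication by a convergent power series.

The ingredients have a history. Di Vizio and Zhang \cite{DVZ} found the
$\theta$--$\lambda$ difference for a $q$-Euler series. They also showed that
$\Lap{\theta}$ is the mean of $\Lap{\lambda}$, and used a $q$-convolution to pass
from a model series to general ones. Convolutions of the kind used below occur in
\cite[\S6]{MOD2} as well. Our use of Liouville's theorem is modelled on Zwegers'
proof \cite[Proposition 1.4(7)]{Zwegers} of the translation formula for Lerch sums,
which amounts to comparing two discrete resummations; see also \cite[\S7.1]{RSZ}.
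From \cite{MOD1} we take the notation, the weighted mean, the difference quotient
in \eqref{Hint}, and the symmetry argument behind \eqref{Pcmeans}. What is offered
here is the combination of these ideas into a short and complete proof. No result
of the papers just cited is assumed.

Section \ref{S:special} contains the facts that we need about theta functions.
The theorem is stated in Section \ref{S:Laplace} and proved in
Appendix \ref{S:proofs}.

\section{\texorpdfstring{$q$}{q}-Special Functions}\label{S:special}

We write $(a;q)_\infty=\prod_{n\geq0}(1-aq^n)$, with several arguments denoting a
product, and $\hat q=\ex^{2\pi^2/\ln q}$. It is immediate from \eqref{kernels} that,
for $e=E,\theta$,
\begin{equation}\label{shift}
 \kappa_e(q/t)=\kappa_e(t),\qquad
 \kappa_e(q^nt)=q^{\binom n2}t^n\kappa_e(t),\quad n\in\mathbb Z.
\end{equation}
The zeros of $\tq$ are simple and form the set $-\qZ$, and
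\begin{equation}\label{theta}
 \tq(qt)=\tq(1/t)=\tq(t)/t,\qquad \tq'(-1)=(q;q)_\infty^3.
\end{equation}

Call $F$ \emph{$q$-periodic} if $F(q\lambda)=F(\lambda)$, and define its mean by
\begin{equation}
 \mean{F}=\frac{-1}{\ln q}\int_q^1F(\lambda)\,\frac{\dd\lambda}{\lambda}
 =\int_0^1F(q^x)\,\dd x.
\end{equation}
Means are always taken in the variable $\lambda$. They are invariant under
$\lambda\mapsto z\lambda^{\pm1}$ for $z>0$, and $\mean{\lambda F'(\lambda)}=0$.

By \eqref{shift}, the quotient $\Pq=\kappa_E/\kappa_\theta$ is $q$-periodic and
$\Pq(1/t)=\Pq(t)$. It is positive for $t>0$ and has no zeros in $|\arg t|<\pi$.
Its logarithmic derivative
\begin{equation}\label{Z}
 Z(t)=\frac{t\Pq'(t)}{\Pq(t)}=\ell(t)+\frac{\ln t}{\ln q}-\frac12,
 \qquad\text{where}\quad \ell(t)=\frac{t\tq'(t)}{\tq(t)},
\end{equation}
is $q$-periodic and satisfies $Z(1/t)=-Z(t)$. With $\ln(\lambda/z)=\ln\lambda-\ln z$,
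the two universal functions of \cite{MOD1} are
\begin{align}
 \Pd(z;\lambda)&=\ell(\lambda)-\ell(\lambda/z)+\frac{\ln z}{\ln q}
   =Z(\lambda)-Z(\lambda/z),\label{Pd}\\
 \Pc(z)&=\mean{\Pq(\lambda/z)\Pd(z;\lambda)},\qquad |\arg z|<\pi.\label{Pc}
\end{align}
The second form in \eqref{Pd} shows that they are $q$-periodic in each variable.
The proof of the theorem rests on the following observation.

\begin{lemma}\label{L:Liouville}
Let $z>0$, $z\notin\qZ$. Let $F$ be $q$-periodic and meromorphic in
$\mathbb C\setminus\{0\}$, with at most simple poles, all of them in
$-\qZ\cup-z\qZ$. If $\rho$ is the residue of $F$ at $-1$, then
\begin{equation}\label{Liouville}
 \mean{F}-F(\lambda)=\rho\,\Pd(z;\lambda).
\end{equation}
\end{lemma}

\begin{proof}
By the first form in \eqref{Pd}, the function $\Pd(z;\cdot)$ satisfies the same
hypotheses, with residue $-1$ at $\lambda=-1$. Hence $F+\rho\Pd$ is an elliptic
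function of $\ln\lambda$, with periods $2\pi\iu$ and $\ln q$, that has at most one
simple pole per cell. Such a function is constant \cite[\S20.12]{WW}. The constant
is $\mean F$, because
$\Pd=\lambda\frac{\dd}{\dd\lambda}\ln\bigl(\Pq(\lambda)/\Pq(\lambda/z)\bigr)$
has mean zero.
\end{proof}

We also recall two classical Fourier series, valid for real $x$:
\begin{equation}\label{Fourier}
 \Pq(q^x)=1+2\sum_{n=1}^\infty(-1)^n\hat q^{n^2}\cos(2\pi nx),\qquad
 Z(q^x)=\frac{-2\pi}{\ln q}\sum_{n=1}^\infty\frac{\sin(2\pi nx)}{\sinh(n\ln\hat q)}.
\end{equation}
Indeed, $\Pq(q^x)=-\ln(q)C_q\sum_nq^{(x+n-1/2)^2/2}$ is the periodisation of the
normal density with mean $\frac12$ and variance $-1/\ln q$, so its Fourier
coefficients are $(-1)^n\hat q^{n^2}$. By the triple product, it equals
$(\hat q^2,\hat q\ex^{2\pi\iu x},\hat q\ex^{-2\pi\iu x};\hat q^2)_\infty$. The
logarithm of this product is a constant plus
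$\sum_{n\geq1}\cos(2\pi nx)/(n\sinh(n\ln\hat q))$, and differentiation gives the
second series. Apart from the normalisation $\mean{\Pq}=1$, these series are used
only for \eqref{Pcseries} and \eqref{limc}.

\section{\texorpdfstring{$q$}{q}-Laplace Transforms}\label{S:Laplace}

From now on, the parameters $\lambda,\lambda_1,\lambda_2$ are non-zero and lie
outside $-\qZ\cup-z\qZ$. By \eqref{shift},
\begin{equation}\label{Laurent}
 (\Lap{\lambda}f)(z)=\frac1{\tq(\lambda/z)}\sum_{n=-\infty}^\infty
 q^{\binom n2}(\lambda/z)^nf(q^n\lambda).
\end{equation}
If $z>0$ and $f\geq0$ on $(0,\infty)$, then cutting the integrals \eqref{Lcont} at
the points $q^n$ gives
\begin{equation}\label{means}
 (\Lap{\theta}f)(z)=\mean{(\Lap{\lambda}f)(z)},\qquad
 (\Lap{E}f)(z)=\mean{\Pq(\lambda/z)\,(\Lap{\lambda}f)(z)}.
\end{equation}
In particular, all three transforms map $1$ to $1$.

Fix $0<R\leq\infty$. We call $B$ \emph{admissible} if it is analytic at every point
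of $[0,\infty)$ and the integrals \eqref{Lcont} converge absolutely for $0<z<R$.
This only says that $B$ is a $q$-Borel transform whose $q$-Laplace transforms exist.
For $t>0$ we have $|\Eq(t\ex^{\iu\phi})|=\ex^{-\phi^2/(2\ln q)}\Eq(t)$, and $\Eq$
decreases on $[1,\infty)$. Splitting the integral at $r$, we obtain
\begin{equation}\label{bounded}
 |(\Lap{E}B)(z)|\leq\ex^{-(\arg z)^2/(2\ln q)}
 \Bigl(\max_{[0,r]}|B|+(\Lap{E}|B|)(r)\Bigr),\qquad 0<|z|\leq r<R.
\end{equation}
Thus $\Lap{E}B$ is analytic for $0<|z|<R$ and all $\arg z$. Since
$\kappa_\theta=\kappa_E/\Pq$, the same is true of $\Lap{\theta}B$ for $|\arg z|<\pi$.

Our model is the $q$-Borel transform of a $q$-Euler series,
\begin{equation}
 b(t)=\frac{q}{q+t},\qquad v_e=\Lap{e}b,\qquad e=E,\theta,\lambda.
\end{equation}
For $e=E,\theta$, the substitution $t\mapsto qz/t$ and \eqref{shift} turn $v_e$
into a Cauchy integral, whose jump across the negative axis can be read off:
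\begin{equation}\label{v}
 v_e(z)=\int_0^\infty\frac{\kappa_e(t)}{t+z}\,\dd t,\qquad
 v_e(z\ex^{2\pi\iu})-v_e(z)=-2\pi\iu\,\kappa_e(z\ex^{\pi\iu}).
\end{equation}

\begin{lemma}\label{L:rules}
{\rm(i)} Let $f=1$ or $f=b$, and let $G(z)=\sum_{k\geq0}g_kz^k$ converge for $|z|<R$.
Then
\[
 (G*f)(t)=\sum_{k=0}^\infty g_kq^{\binom k2}t^kf(q^kt)
\]
is admissible, and meromorphic in $\mathbb C$ with poles only in $-\qZ$. Moreover,
$\Lap{e}(G*f)=G\,\Lap{e}f$ for $0<z<R$ and $e=E,\theta,\lambda$.

{\rm(ii)} Let $e=E$ or $e=\theta$. If $D$ is admissible and $\Lap{e}D=0$ on $(0,R)$,
then $D=0$.
\end{lemma}

\begin{proof}
(i) The $g_k$ grow at most geometrically, so the series converges locally uniformly
away from the points $-q^{1-k}$, $k\geq0$. By \eqref{shift}, either kernel satisfies
\[
 q^{\binom k2}t^kf(q^kt)\,\kappa(t/z)=z^kf(q^kt)\,\kappa(q^kt/z).
\]
Integration against $\dd t/t$ and summation over $\lambda\qZ$ are both invariant
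under $t\mapsto q^kt$. Hence the $k$th term has transform $g_kz^k\Lap{e}f$. Since $f$
is bounded on $(0,\infty)$ and on $\lambda\qZ$, and $\sum|g_k|z^k<\infty$, the same
identity in absolute value justifies summing over $k$.

(ii) Suppose that $D\neq0$. Scale $D$ so that its first non-zero Taylor coefficient
at the origin is $1$. Then $\Re D>0$ on some interval $(0,\delta)$. Fix $r\in(0,R)$.
By \eqref{shift}, the equations $(\Lap{e}D)(q^nr)=0$ give
\[
 \int_0^\infty(\delta/t)^n\,\Re D(t)\,\kappa_e(t/r)\,\frac{\dd t}t=0,
 \qquad n=0,1,2,\ldots.
\]
As $n\to\infty$, the part over $(0,\delta)$ tends to $+\infty$ and the rest stays
bounded, which is a contradiction.
\end{proof}

We can now state the theorem of Meikle and Olde Daalhuis, with weaker hypotheses
on $S$.

\begin{theorem}\label{T:main}
Let $B$ be admissible, and assume one of the following.
\begin{itemize}
\item[(a)] $S$ is entire and, for $0<z<R$, we have the absolutely convergent
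Cauchy-Heine representation
\begin{equation}\label{CH}
 (\Lap{\theta}B)(z)=\frac{-1}{\ln q}\int_0^\infty\frac{S(-t)}{\tq(t)(t+z)}\,\dd t.
\end{equation}
\item[(b)] $S$ is analytic for $|z|<R$, and \eqref{connection} holds for $e=E$.
\end{itemize}
Then $B$ is meromorphic in $\mathbb C$ with poles only in $-\qZ$, and for $0<|z|<R$,
$|\arg z|<\pi$,
\begin{align}
 (\Lap{\theta}B)(z)-(\Lap{E}B)(z)&=\frac{S(z)}{\tq(-z)}\,\Pc(z),\label{main1}\\
 (\Lap{\theta}B)(z)-(\Lap{\lambda}B)(z)&=\frac{S(z)}{\tq(-z)}\,\Pd(z;\lambda).\label{main2}
\end{align}
The $q$-periodic functions \eqref{Pd} and \eqref{Pc} satisfy
\begin{align}
 \Pc(z)&=\frac{\ln z}{\ln q}+\frac1{z\ln q}\int_q^1\Pq(t)\frac{\tq'(t/z)}{\tq(t/z)}\,\dd t
   =\frac1{z\ln q}\int_q^1\frac{\Pq(t)\Pq'(t/z)}{\Pq(t/z)}\,\dd t\label{Pcint}\\
 &=\frac{-2\pi}{\ln q}\sum_{n=1}^\infty(-1)^n\hat q^{n^2}
   \frac{\sin\bigl(2\pi n\frac{\ln z}{\ln q}\bigr)}{\sinh(n\ln\hat q)},\label{Pcseries}
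\end{align}
\begin{equation}\label{product}
\begin{split}
 \Pd(z;\lambda_1)-\Pd(z;\lambda_2)
 &=\ell(\lambda_1)-\ell(\lambda_1/z)-\ell(\lambda_2)+\ell(\lambda_2/z)\\
 &=\frac{(q;q)_\infty^3\,\tq(-z)\,\tq(-\lambda_1/\lambda_2)\,\tq(-\lambda_1\lambda_2/z)}
   {\tq(\lambda_1)\,\tq(\lambda_2)\,\tq(\lambda_1/z)\,\tq(z/\lambda_2)}.
\end{split}
\end{equation}
The singularities at $z=q^m$, $m\in\mathbb Z$, in \eqref{main1} and \eqref{main2}
are removable, with
\begin{align}
 \lim_{z\to q^m}\frac{\Pc(z)}{\tq(-z)}
 &=\frac{(-1)^mq^{\binom m2}}{(q;q)_\infty^3}\left(\frac{2\pi}{\ln q}\right)^2
   \sum_{n=1}^\infty\frac{(-1)^n\,n\,\hat q^{n^2}}{\sinh(n\ln\hat q)},\label{limc}\\
 \lim_{z\to q^m}\frac{\Pd(z;\lambda)}{\tq(-z)}
 &=\frac{(-1)^{m-1}q^{\binom m2}}{(q;q)_\infty^3}
   \left(\frac1{\ln q}+\lambda\ell'(\lambda)\right)\label{limd}\\
 &=\frac{(-1)^{m-1}q^{\binom m2}}{(q;q)_\infty^3}
   \left(\frac1{\ln q}+\sum_{n=-\infty}^\infty
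   \frac{\lambda q^n}{(1+\lambda q^n)^2}\right).\notag
\end{align}
\end{theorem}

The identities extend to other values of $z$ by analytic continuation.
In \cite{MOD1}, $S$ is entire and $|S(t)|\leq M(-c|t|;q)_\infty$ with $0<c<1$.
This makes \eqref{CH} absolutely convergent, since $g(t)=(-ct;q)_\infty/\tq(t)$ is
bounded near $0$ and $g(t/q)/g(t)=c+q/t\to c$ as $t\to\infty$. Hence
Theorem \ref{T:main} contains \cite[Theorem 3.1]{MOD1}.

That theorem offers \eqref{CH} and \eqref{connection} as equivalent hypotheses.
By \eqref{v} and \eqref{split} below, each of (a) and (b) implies both formulas
\eqref{connection}. However, adding a constant to $B$ preserves \eqref{connection}
and destroys \eqref{CH}, so we prove the result under each hypothesis.

The proof in \cite{MOD1} uses, without deriving them, the analogues of \eqref{CH}
for $\Lap{E}B$ and $\Lap{\lambda}B$. If these are granted, then
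Lemma \ref{L:rules} can be dropped. Lemma \ref{L:Liouville} applies directly to
\[
 F(\lambda)=\sum_{n=-\infty}^\infty
 \frac{q^n\lambda\,S(-q^n\lambda)}{\tq(q^n\lambda)(q^n\lambda+z)},
\]
and comparing residues in \eqref{Liouville} at $\lambda=-z$, where only the term
$n=0$ is singular, gives $\rho=S(z)/\tq(-z)$. Lemma \ref{L:rules} is what allows us
to work from the definitions \eqref{Lcont} and \eqref{Ldisc} instead.

\appendix

\section{Proofs}\label{S:proofs}

\begin{proof}[Proof for Theorem \ref{T:main}]
By analytic continuation, it suffices to prove \eqref{main1}--\eqref{product} for
$0<z<R$, $z\notin\qZ$.

\smallskip
\emph{The model case.}
By \eqref{Ldisc} and \eqref{Laurent}, the function $\lambda\mapsto v_\lambda(z)$
satisfies the hypotheses of Lemma \ref{L:Liouville}. The only term of \eqref{Ldisc}
that is singular at $\lambda=-1$ is the one with $n=1$, namely
$1/\bigl((1+\lambda)\tq(q\lambda/z)\bigr)$. Its residue is $1/\tq(-q/z)=1/\tq(-z)$.
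The mean of $v_\lambda(z)$ is $v_\theta(z)$, by \eqref{means}. This proves the first of
\begin{equation}\label{model}
 v_\theta(z)-v_\lambda(z)=\frac{\Pd(z;\lambda)}{\tq(-z)},\qquad
 v_\theta(z)-v_E(z)=\frac{\Pc(z)}{\tq(-z)}.
\end{equation}
For the second, multiply the first by $\Pq(\lambda/z)$ and take the mean.

\smallskip
\emph{The general case.}
Put $H=\Lap{e}B-Sv_e$, with $e=\theta$ in case (a) and $e=E$ in case (b).
Then $H$ is analytic in the disc $|z|<R$. Indeed, in case (a), \eqref{v} gives
\begin{equation}\label{Hint}
 H(z)=\int_0^\infty\frac{S(-t)-S(z)}{t+z}\,\kappa_\theta(t)\,\dd t.
\end{equation}
The integrand is entire in $z$ and, for bounded $z$, is dominated by a multiple of
the integrable function $(1+|S(-t)|)\kappa_\theta(t)/(1+t)$. In case (b), $H$ is
single-valued by \eqref{connection} and \eqref{v}, and it is bounded near $0$ by
\eqref{bounded}.

By Lemma \ref{L:rules}(i), the functions $B$ and $S*b+H*1$ have the same transform
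for this choice of $e$. By Lemma \ref{L:rules}(ii), they are equal. Hence $B$ is
meromorphic as stated, and Lemma \ref{L:rules}(i) gives
\begin{equation}\label{split}
 \Lap{e}B=Sv_e+H\qquad\text{for all of }\ e=E,\theta,\lambda,
\end{equation}
with the same $H$. Thus \eqref{main1} and \eqref{main2} are the identities
\eqref{model} multiplied by $S(z)$.

\smallskip
\emph{The formulas for the periodic functions.}
Since $\Pq(\lambda)Z(\lambda)=\lambda\Pq'(\lambda)$ has mean zero, \eqref{Pd} and
\eqref{Pc} give
\begin{equation}\label{Pcmeans}
 \Pc(z)=\mean{\Pq(\lambda/z)Z(\lambda)}=-\mean{\Pq(\lambda)Z(\lambda/z)},
\end{equation}
where the second step is the substitution $\lambda\mapsto z/\lambda$. The last mean
is the second expression in \eqref{Pcint}. Inserting \eqref{Z} yields the first,
because $\int_0^1(x-\frac12)\Pq(q^x)\,\dd x=0$ by the symmetry $x\mapsto1-x$.
Inserting \eqref{Fourier} in the first mean of \eqref{Pcmeans} yields
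\eqref{Pcseries}, because, with $z=q^\zeta$,
\[
 \int_0^12\cos\bigl(2\pi k(x-\zeta)\bigr)\sin(2\pi nx)\,\dd x
 =\delta_{k,n}\sin(2\pi n\zeta),\qquad k\geq0,\quad n\geq1.
\]

The first line of \eqref{product} is \eqref{Pd}. Call the second line
$F(\lambda_1)$. By \eqref{theta}, the substitution $\lambda_1\mapsto q\lambda_1$
divides both its numerator and its denominator by $\lambda_1^2/z$, and its residue
at $\lambda_1=-1$ is
\[
 \frac{\tq(-z)}{\tq(-1/z)}\cdot\frac{\tq(1/\lambda_2)}{\tq(\lambda_2)}\cdot
 \frac{\tq(\lambda_2/z)}{\tq(z/\lambda_2)}
 =(-z)\cdot\frac1{\lambda_2}\cdot\frac{\lambda_2}z=-1.
\]
By Lemma \ref{L:Liouville}, $F-\Pd(z;\cdot)$ is constant. As $F(\lambda_2)=0$, this
proves \eqref{product}.

Finally, let $P$ be $q$-periodic and analytic at $1$, with $P(1)=0$. Putting
$z=q^mw$ and using \eqref{shift} and \eqref{theta}, we find
\[
 \lim_{z\to q^m}\frac{P(z)}{\tq(-z)}
 =\lim_{w\to1}\frac{(-w)^mq^{\binom m2}P(w)}{\tq(-w)}
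 =\frac{(-1)^{m-1}q^{\binom m2}}{(q;q)_\infty^3}\,P'(1).
\]
Taking for $P$ the functions \eqref{Pcseries} and \eqref{Pd} gives \eqref{limc} and
\eqref{limd}. The series for $\lambda\ell'(\lambda)$ results from applying
$(\lambda\frac{\dd}{\dd\lambda})^2$ to the logarithm of the product in
\eqref{kernels}.
\end{proof}

\end{document}
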